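# Instance-Optimal Imprecise Delaunay Triangulation

Claude

*Autonomous unpublished manuscript*

## Abstract

An imprecise point set is a family $F$ of $n$ regions, each hiding one point of an unknown sequence $P$. A *retrieval* reveals one of these points. Let $r(F,P)$ be the least number of retrievals after which the desired structure on $P$ is determined. Algorithms that use $O(r(F,P))$ retrievals are known for sorting, planar Pareto fronts and planar convex hulls. We give such algorithms for Delaunay triangulations and for convex hulls beyond the plane.

Our main result concerns unit disks with arbitrary overlap. After $O(n\log^2 n)$ preprocessing time, we reconstruct the Delaunay triangulation deterministically with at most $4\,r(F,P)$ retrievals in $O(r(F,P)\log^5 n)$ time. The factor $4$ is optimal. For disks of arbitrary radii we obtain the same number of retrievals in near-linear time. We also show that near-linear preprocessing and polylogarithmic time per retrieval, even for just two different radii, would give a near-linear algorithm for Hopcroft's problem.

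In every dimension $d$, we determine the best deterministic factor exactly: it is $d+1$ for convex hulls and $d+2$ for Delaunay triangulations.

## 1 Introduction

Measured coordinates are rarely exact, but a measurement can often be repeated with more care, at a price. One would like to pay that price only for the points that affect the answer. We study this question for the Delaunay triangulation, in the preprocessing model of Held and Mitchell [15].

**Imprecise geometry.** We are given regions $F=(R_1,\dots,R_n)$ and may preprocess them. A *realisation* picks one point from each region. One realisation $P=(p_1,\dots,p_n)$ is the true input, and *retrieving* $R_i$ replaces it by $p_i$. An algorithm may stop once all remaining realisations have the same combinatorial output.

**Worst-case results.** Löffler and Snoeyink [22] preprocess disjoint unit disks in $O(n\log n)$ time so that the Delaunay triangulation can be reconstructed in $O(n)$ time; see also Devillers [8]. Buchin, Löffler, Morin and Mulzer [4] allow $k$ disks to overlap in a point and obtain $O(n\log k)$ expected time. These algorithms retrieve every point, even when a handful would do.

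**Instance-optimality.** Write $r=r(F,P)$ for the number of retrievals needed by someone who knows $P$ and only has to certify the output. An algorithm is *instance-optimal* if it uses $O(r)$ retrievals on every input. Every algorithm needs $\Omega(r)$ time, so polylogarithmic time per retrieval is the natural goal.

**Prior instance-optimal work.** Bruce, Hoffmann, Krizanc and Raman [3] identify the planar convex hull with $3r$ retrievals, and show that the factor $3$ is optimal. Logarithmic time per retrieval was later achieved for sorting [16] and for Pareto fronts [17, 2]. De Berg, van der Hoog, Rotenberg, Rutschmann and Wong [1] achieve polylogarithmic time per retrieval for the planar convex hull. Their paper is our starting point.

All these outputs are sequences, and a retrieval creates only a constant number of new adjacencies in them. A Delaunay triangulation is a convex hull in $\mathbb R^3$, where one retrieval can create $\Theta(n)$ edges. To our knowledge, no instance-optimal algorithm was known for it, even with unlimited running time.

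**Our contributions.** For unit disks we reconstruct the Delaunay triangulation with at most $4r$ retrievals in $O(r\log^5 n)$ time, regardless of how the disks overlap (Theorem 22). The output is a short list of changes to a precomputed triangulation. It can be traversed in $O(\log n)$ time per step, or written out in $O(n)$ time. Some such compression is unavoidable: two overlapping disks in the middle of a large ring of disks can have $r=2$ and yet decide $\Theta(n)$ edges. When $r$ is linear in $n$, the worst-case algorithms remain faster by a polylogarithmic factor.

The program rests on a strategy that has the best possible factor in every dimension, for arbitrary connected regions (Theorem 9). We execute this strategy in near-linear time for disks of arbitrary radii and for convex hulls in $\mathbb R^3$ (Theorem 13). Finally, we give evidence that the main result cannot be extended to unequal radii (Theorem 23).

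| Shapes | Overlap | Structure | Preprocess | Retrievals | Reconstruction time | Source |
|---|---|---|---|---|---|---|
| Unit disks | No | Delaunay | $O(n\log n)$ | $n$ | $O(n)$ | [22] |
| Disks | $k$ | Delaunay | $O(n\log n)$ | $n$ | $O(n\log k)$ exp. | [4] |
| Rectangles | Yes | Pareto front | $O(n\log n)$ | $O(r)$ | $O(r\log n)$ | [2] |
| $O(1)$-gons | Yes | 2D hull | $O(n\log^3 n)$ | $O(r)$ | $O(r\log^3 n)$ | [1] |
| Unit disks | $k$ | 2D hull | $O(kn\log^3 n)$ | $O(r)$ | $O(rk\log^3 n)$ | [1] |
| Connected | Yes | hull in $\mathbb R^d$ | – | $(d+1)r$ | – | Thm. 9 |
| Connected | Yes | Delaunay in $\mathbb R^d$ | – | $(d+2)r$ | – | Thm. 9 |
| $O(1)$-size polyhedra | Yes | 3D hull | $O(n\log n)$ | $4r$ | $O((r+h)\log^4 n)$ | Thm. 13 |
| Disks | Yes | Delaunay | – | $4r$ | $O(n\operatorname{polylog} n)$ exp. | Thm. 13 |
| **Unit disks** | **Yes** | **Delaunay** | $O(n\log^2 n)$ | $4r$ | $O(r\log^5 n)$ | **Thm. 22** |

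*Table 1. Previous and new results. Here $h$ is the number of hull facets. In time bounds, read $r$ as $\max(r,1)$.*

**Organisation.** Section 2 fixes the model, and Section 3 gives the strategy. Section 4 shows how to certify a single triangle. Section 5 proves the main result, and Section 6 the hardness result. Appendix A credits related ideas.

## 2 Preliminaries

Regions are bounded, connected, open subsets of $\mathbb R^d$ with $d\ge 2$, and $P$ is in general position. This is the alternative to closed regions and degenerate inputs mentioned in [1]. We identify regions with their indices. We write $F\odot B$ for the family in which the regions of $B$ have been replaced by their points. Programs run on a real RAM with square roots.

**Ranges.** We treat both problems at once.

- For convex hulls, a *range* is an open halfspace, and $m=d+1$.
- For Delaunay triangulations, a range is an open ball or halfspace, and $m=d+2$. We add a point region $\infty$, which lies on the boundary of every halfspace and outside every ball. It is never retrieved.

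We assume $n>m$. General position means that no $m$ points lie on the boundary of a range. A range is *empty* if it contains no point of the realisation. A *facet* is a set of $m-1$ points on the boundary of an empty range. Stereographic projection turns the second problem into the first, one dimension higher.

The *depth* of a point in a range $K$ is its signed distance to $\partial K$, positive inside. We write $K_t$ for the set of points of depth greater than $t$.

**Definition 1.** A family is *finished* if all its realisations in general position have the same facets. A set $A$ is *finishing* if $F\odot A$ is finished, and $r=r(F,P)$ is the least size of a finishing set.

As in [1], a *strategy* is charged only for retrievals, and a *program* also for time. We use a variant of the witness sets of [3].

**Definition 2.** Let $B$ be the set retrieved so far. A set $W$ is a *witness* if every finishing set $A\supseteq B$ contains an element of $W\setminus B$.

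**Observation 3.** A strategy that only ever retrieves witnesses of size at most $m$ makes at most $mr$ retrievals.

*Proof.* Let $A$ be a smallest finishing set. Then $A\cup B$ is finishing at all times, so $A$ meets each set $W\setminus B$. These sets are pairwise disjoint. ∎

### 2.1 Dynamic three-dimensional convex hull

**Lemma 4 (Chan [6, Section 4]).** A set of $n$ points in $\mathbb R^3$ can be preprocessed in $O(n\log n)$ time so that extreme point queries take $O(\log^2 n)$ time, and the next $t$ insertions and deletions take $O(t\log^4 n)$ time in total.

The structure is deterministic. The bound also holds for small $t$, because its counters start at zero and each rebuild is paid for by the updates since the previous one.

**Corollary 5.** The following take $O(\log^4 n)$ amortised time, for hulls in $\mathbb R^3$ and for planar Delaunay triangulations.

(a) List any constant number of the deepest points in a given range.

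(b) *Wrap* around $ab$: find the two facets containing $a$ and $b$, or report that $ab$ is not an edge.

*Proof.* For (a), query and delete repeatedly, and then reinsert. Planar points are first lifted to the paraboloid.

For (b), work in $\mathbb R^3$ and fix a third point $z$. The normals $u\perp ab$ with $\langle u,z-a\rangle=-1$ form a line. Those of supporting planes through $ab$ form an interval, whose ends give the two facets; an infinite end gives $abz$. An extreme point query either shows that $u$ is in the interval, or returns a violating point that tells us on which side the interval lies. Parametric search [23] therefore finds both ends, or shows that there are none, in $O(\log^4 n)$ time. ∎

## 3 Witnesses and an optimal strategy in every dimension

Suppose that a range $K$ contains no region of the current family. For an unretrieved region $R_i$, let $I_i$ be the set of non-negative depths that it attains. By connectedness, $I_i$ is empty or an interval containing $0$, so these sets are ordered by inclusion. Let $W(K)$ consist of the $m$ unretrieved regions with the largest non-empty $I_i$, or of all of them if there are fewer.

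> **Algorithm 1.** While some range $K$ contains no region and $\partial K$ meets at least $m$ regions, retrieve $W(K)$.

### 3.1 Proving that every step retrieves a witness

Call a realisation *critical* if some empty range has at least $m$ points on its boundary.

**Lemma 6.** A family is finished if and only if it has no critical realisation. In that case, the empty side of each facet is also the same in all realisations.

*Proof.* If a realisation is not critical, its (lifted) hull is simplicial and all other points are interior. Small perturbations then preserve the facets and their orientations. The realisations form a connected set, so if none is critical, they all agree.

Conversely, take a critical realisation with range $K$. At most $m-1$ point regions lie on $\partial K$. Keep exactly $m$ points on $\partial K$, including all of these, and push the others slightly outward. Let $s$ be a kept point whose region is open. Slide the other movable points along $\partial K$ until the $m-1$ points other than $s$ determine $\partial K$.

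These $m-1$ points form a facet if we push $s$ outward. They do not if we push $s$ inward, since there are then points on both sides of $\partial K$. Both outcomes survive a perturbation to general position. ∎

**Lemma 7.** If $K$ contains no region and $\partial K$ meets at least $m$ regions, then $W=W(K)$ is a witness.

*Proof.* Let $A\supseteq B$ be disjoint from $W$, and take any realisation of $F\odot A$. We make it critical by moving only the points of $W$.

Suppose that some point outside $W$ has positive depth, and let $t$ be the largest such depth. Its region is not in $B$ and was passed over when we chose $W$. Hence $|W|=m$ and $t\in I_i$ for all $i\in W$. Move all points of $W$ to depth $t$. Now $K_t$ is empty and has $m$ points on its boundary. (If $K$ is a ball of radius $t$, these points coincide, and a tiny ball through them will do.)

Otherwise, move all points of $W$ to depth $0$. Then $K$ is empty. Either $|W|=m$, or $W$ contains every unretrieved region that meets $\partial K$. In both cases $\partial K$ carries at least $m$ points. ∎

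### 3.2 Proving that the factor is optimal

**Lemma 8.** For every deterministic strategy and every $N\ge2$, there is an instance of $mN$ disjoint congruent balls with $r\le N$ on which the strategy retrieves every ball.

*Proof.* Choose $N$ ranges: disjoint balls for the Delaunay problem, and halfspaces that cut disjoint caps off the unit ball for the hull. Place a group of $m$ points on the boundary of each, otherwise generically; in the second case, place them inside the unit ball. Let $g_j$ be the in-sphere or orientation determinant of group $j$. Near this configuration, a realisation is critical exactly if some $g_j$ vanishes. Moreover, $g_j$ has non-zero gradient with respect to each of its $m$ points.

Put a ball of small radius $\rho$ around every point. In each group, slide one ball along the gradient until the minimum of $g_j$ over the closed balls is zero. Every minimiser has all $m$ points on the boundaries of their balls. So the minimum is positive once any one point is fixed at its centre. By compactness this remains true when we enlarge $\rho$ slightly, and then the open balls contain a realisation $Z$ with all $g_j<0$.

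The adversary answers the first $m-1$ retrievals in a group according to $Z$, and the last with the centre. Before that last retrieval both signs of $g_j$ are possible, so the strategy cannot stop. The $N$ last balls alone form a finishing set. ∎

**Theorem 9.** For bounded, connected, open regions in $\mathbb R^d$, Algorithm 1 determines the convex hull with at most $(d+1)r$ retrievals and the Delaunay triangulation with at most $(d+2)r$ retrievals. No deterministic strategy has a smaller factor, even for disjoint congruent balls.

*Proof.* The range of a critical realisation satisfies the loop condition. So the algorithm stops only on a finished family, by Lemma 6. The bounds follow from Lemmas 7 and 8 and Observation 3. ∎

## 4 Regions that are disks or polyhedra

From now on $m=4$: we consider Delaunay triangulations of disks and convex hulls of polyhedra in $\mathbb R^3$. Every region has a reference point $o_i$, which for a disk is its centre. We assume that the input is generic, so that a test on a constant number of regions, reference points and true points is never tied by accident.

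Let $Q_B$ be the realisation with $q_i=p_i$ for $i\in B$ and $q_i=o_i$ otherwise. We write $Q$ when $B$ is the current retrieved set.

Triangles are oriented, and an edge *lies in* a triangle only if the directions agree. In the plane, $K(a,b,c)$ is the open side to the left of the oriented circle through the points $a,b,c$, where lines are circles through $\infty$. In $\mathbb R^3$, it is the open halfspace from which $a,b,c$ appear counterclockwise. A triangle is a facet exactly if this set contains no point. For generic points, exchanging any two of $a,b,c,s$ negates the statement $s\in K(a,b,c)$.

**Definition 10.** A triangle is *certain* if it is a facet in every generic realisation of the current family. Its *zone* $\operatorname{Zone}(a,b,c)$ is the union of the sets $K(\cdot,\cdot,\cdot)$ over all choices of points in $R_a,R_b,R_c$.

A triangle is certain exactly if no other region meets its zone, and a certain triangle remains certain after further retrievals. For polyhedra, the zone is the union of the halfspaces given by triples of their vertices, since the orientation determinant is affine in each point. For disks we have the following description, in which a *round set* is an open side of a circle.

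**Lemma 11.** Let $R_a,R_b,R_c$ be open disks or distinct points, one of which may be $\infty$.

(a) If two of them intersect, the zone contains all but finitely many points.

(b) If their closures are disjoint, we can compute in constant time round sets $D_{ab},D_{bc},D_{ca}$ whose union lies in the zone and whose closures cover it. The closure of $D_{ab}$ contains $R_a$ and $R_b$, its boundary touches all three regions, and $D_{ab}$ avoids $R_c$. The other two sets are analogous.

*Proof.* (a) Say the disk $R_a$ contains a point $b\in R_b$. Given $z$ and $c$, the disk has points $a$ on both sides of the circle through $b,c,z$. One of the two choices gives $z\in K(a,b,c)$.

(b) Apply a Möbius map so that the closures of $R_a$ and $R_b$ are $\{|z|\le\alpha\}$ and $\{|z|\ge\beta\}$, with $0\le\alpha<\beta\le\infty$. Rotate so that the centre of $R_c$ is on the positive real axis. Let $E_\theta$ be the closed disk whose diameter joins $\alpha e^{i\theta}$ to $\beta e^{i\theta}$; this is a halfplane if $\beta=\infty$.

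The closure of $R_c$ lies in the interior of $E_0$ and outside $E_\pi$. So for some $\theta$ it touches $\partial E_\theta$ from inside, and likewise for $-\theta$. The two triples of contact points are mirror images. For one of them, $K(a,b,c)$ is therefore the exterior of the corresponding disk. This is $D_{ab}$. Moving the contact points slightly into their regions shows that $D_{ab}$ lies in the zone.

Now let $z$ lie in the zone but outside the closures of all three sets, and hence outside the closures of the regions. Move a triple with $z\in K(a,b,c)$ continuously to the contact triple of $D_{ab}$. At some moment $z$ lies on the circle through $a,b,c$, say on the arc from $a$ to $b$ that avoids $c$. The closure of $D_{ab}$ meets this circle in an arc that contains $a$ and $b$ but not $z$. That arc has $c$ in its interior, so $c\in D_{ab}$, a contradiction. ∎

A *depth query* lists the four regions that reach deepest into a given range.

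**Lemma 12.** Given a facet $(a,b,c)$ of $Q$, a constant number of depth queries suffices to show that it is certain or to find a witness of size at most $4$.

*Proof.* The range $K=K(q_a,q_b,q_c)$ is empty for $Q$, so it contains no region. If it meets a fourth region, then so does $\partial K$, and Lemma 7 gives a witness.

Otherwise, test whether a fourth region $R_s$ meets the zone. This is immediate in case (a) of Lemma 11, or if the zone contains $\infty$. In the remaining cases we query $O(1)$ ranges. If there is no such region, the triangle is certain.

If there is one, then $\{a,b,c,s\}$ is a witness. Indeed, let $A\supseteq B$ contain no new element of this set. The triangle is a facet of $Q_A$, because no other region meets $K$. But it is not certain in $F\odot A$, so $A$ is not finishing. ∎

To *probe* a directed edge of $Q$, we wrap around it and apply Lemma 12 to the facet in which it lies. We then either *record* this facet as certain or retrieve the witness.

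**Theorem 13.** The following can be computed with at most $4r$ retrievals, for regions with arbitrary overlap.

(a) The convex hull, for open polyhedra with $O(1)$ vertices in $\mathbb R^3$, in $O((r+h)\log^4 n)$ time after $O(n\log n)$ preprocessing. Here $h$ is the number of facets.

(b) The Delaunay triangulation, for disks of arbitrary radii, in $O(n\operatorname{polylog}n)$ expected time.

*Proof.* Until one facet is recorded, find an edge of $Q$ and probe it. In the plane, join any point to its nearest neighbour. In $\mathbb R^3$, wrap around the vertical line through the leftmost point. Afterwards, probe the reverse of an edge of a recorded facet whenever that reverse lies in no recorded facet. At the end all facets are certain.

Each probe records a facet or retrieves a witness, and there are at most $r$ witnesses. For (a), depth queries reduce to Corollary 5(a) on the vertices of the regions. For (b), they are additively weighted nearest neighbour queries, where a halfplane corresponds to a query point at infinity. These can be supported with polylogarithmic query time and polylogarithmic expected amortised update time [19, 20]. ∎

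## 5 Regions that are unit disks

We now remove the dependence on the output size. For unit disks, a depth query is Corollary 5(a) applied to the unretrieved centres and to the retrieved points. A probe thus takes $O(\log^4 n)$ amortised time.

We precompute the Delaunay triangulation $T_0$ of the centres and $\infty$, and call its edges and triangles *old*. An old edge or triangle is *live* if none of its vertices has been retrieved. Throughout, $\infty$ counts as unretrieved. We write $\mathrm{DT}(P)$ for the triangulation that we seek.

**Core idea and approach.** We first show that $T_0$ is already correct on the disks that are never retrieved. The difficulty is that a retrieved vertex $v$ may have very many old triangles, which we cannot inspect one by one. We will see that they reappear in long runs, with $v$ replaced by some retrieved vertex $w$. We probe only the two ends of a run, and check the rest with one point location query.

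### 5.1 The structure of a finished family

**Lemma 14.** Let $A$ be a finishing set.

(a) The disks outside $A$ are pairwise disjoint.

(b) Let $S$ be a set of two or three vertices outside $A$. Then $S$ is an edge or triangle of $\mathrm{DT}(P)$ if and only if it is one of $T_0$. In that case it is one of $\mathrm{DT}(Q_B)$, with the same orientation, for every $B\subseteq A$.

*Proof.* (a) If two such disks met, we could place their points so close together that they span a Delaunay edge. By Lemma 11(a), a triangle on this edge is not certain.

(b) Let $S$ be a face of $\mathrm{DT}(P)=\mathrm{DT}(Q_A)$. We claim that some range $K$ has the points of $S$ in $Q_A$ on its boundary, while $K_{-1}$ contains no other point of $Q_A$.

- If $S$ is a triangle, let $K$ be its empty range. For $0<t<1$ we can move the finite points of $S$ outward onto $\partial K_{-t}$. So $K_{-t}$ lies in the zone, which meets no other region.
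- If $S=\{a,b\}$, take a triangle of $\mathrm{DT}(P)$ on this edge, and its set $D_{ab}$ from Lemma 11. This is a range that meets no other region. It contains the unit disks of $S$ and is tangent to them, so it has the form $K_{-1}$.

Each point of $Q_B$ is at distance less than $1$ from the corresponding point of $Q_A$. Hence all finite points of $Q_B$ outside $S$ have negative depth in $K$, and $S$ is a face of $\mathrm{DT}(Q_B)$. For $B=\emptyset$ this is $T_0$.

Conversely, let $S$ be old. Take a range $K$ with $S$ on its boundary and all other centres at negative depth. If $K$ is a disk, its radius exceeds $1$ by (a). For $t<1$ close to $1$, every other unit disk lies at depth less than $t$. Move the finite points of $S$ inward onto $\partial K_t$. This gives a realisation of $F\odot A$ in which $S$ is a face, and it stays one under small perturbations. So $S$ is a face of $\mathrm{DT}(P)$. ∎

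In particular, if a live edge is not an edge of $\mathrm{DT}(Q)$, its endpoints form a witness. When a probe of a live edge finds no triangle, we retrieve this witness.

### 5.2 The data structure and the program

An edge between triangles $(y,a,b)$ and $(z,b,a)$ is *legal* in a realisation if $y\ne z$ and the point of $z$ is not in $K(y,a,b)$. This condition is symmetric in the two triangles.

**Initial witnesses.** Consider an old triangle $(a,b,c)$ and a fourth vertex $s$ that is $\infty$ or belongs to an adjacent old triangle. If $R_s$ meets $\operatorname{Zone}(a,b,c)$, then $\{a,b,c,s\}$ is a witness. Indeed, by Lemma 14, a finishing set that avoids it would leave a triangle of $\mathrm{DT}(P)$ uncertain.

We precompute a maximal family of such sets that share no finite vertex, and retrieve them first. From then on, in every generic realisation, finite live triangles are counterclockwise and edges between live triangles are legal.

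**Star trees.** For each finite vertex $v$, we store the old triangles around $v$, in counterclockwise order, in the leaves of a balanced binary tree. The *base* of a leaf $(v,a,b)$ is the directed edge $(a,b)$. The bases below a node form its *path* $a_0,\dots,a_\ell$. All leaves of a node other than the first and last are *interior* to it.

Let $G_{ab}$ be the open disk of radius $|o_ao_b|/2+2$ around the midpoint of $o_ao_b$. In every realisation, it contains the closed disk with diameter $ab$.

Consider a leaf $(v,a,b)$. Let $(v,b,c)$ be the next leaf, where $a,b,c$ are finite, and let $(y,b,a)$ be the old triangle across the base. The *forbidden area* of the leaf is the union of the following sets, computed from the original disks:

1. $G_{ab}$;
2. $\operatorname{Zone}(\infty,b,a)$;
3. $\operatorname{Zone}(c,b,a)$;
4. $\operatorname{Zone}(y,b,a)$, but only if $y$ is finite and $R_y$ meets $G_{ab}$.

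Each node $\nu$ with a finite path stores the union $Z(\nu)$ of the forbidden areas of its interior leaves. By Lemma 11, we may treat $Z(\nu)$ as the whole plane or as a union of $O(\ell)$ round sets. Its complement lifts to an intersection of halfspaces, so membership can be tested in $O(\log n)$ time [10]. All trees together take $O(n\log^2 n)$ time and $O(n\log n)$ space.

**Blocks and fans.** When $v$ is retrieved, the root of its tree becomes a *block*. To *split* a block is to replace it by its two children. The blocks of $v$ therefore always partition its leaves.

A block with $\ell\ge3$ leaves may be declared a *fan* with a retrieved *apex* $w$. The fan stands for the triangles $(w,a_{i-1},a_i)$ with $1\le i\le \ell$. The first and last of these will be recorded. The others are tentative and form the *core* of the fan, whose directed boundary is the cycle $w,a_1,\dots,a_{\ell-1}$.

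Finally, we keep the live triangles that contain $\infty$ in a list, in a fixed order.

> **Algorithm 2.** Retrieve the initial witnesses. Then, while some rule applies, apply the first that does.
>
> 1. A recorded triangle $(w,a,b)$ and an old triangle $(v,a,b)$ share a live edge $ab$, with $v\neq w$, and $v$ or $w$ is unretrieved. *Retrieve $\{a,b,v,w\}$.*
> 2. The path of a fan contains a retrieved vertex, or a directed boundary edge of its core lies in a recorded triangle. *Split the fan.*
> 3. The first or last base of a block is live and lies in no recorded triangle. *Probe it.*
> 4. A block $\nu$ with at least two leaves is not a fan. *Make it a fan with apex $w$ if all of the following hold, and split it otherwise:* it has at least three leaves; its path is finite and unretrieved; the recorded triangles on its first and last base have the same third vertex $w$; and $p_w\notin Z(\nu)$.
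> 5. A finite vertex is retrieved, or belongs to an old triangle with two retrieved vertices, and it belongs to no recorded triangle. *Probe the edge to its nearest neighbour in $Q$.*
> 6. The finite edge of the first triangle in the list lies in no recorded triangle. *Probe it.*
> 7. An edge of a recorded triangle is not live, and its reverse lies neither in a recorded triangle nor on the boundary of a core. *Probe the reverse.*

In Rule 4, the vertex $w$ is indeed retrieved: either $w=v$, or this follows because Rule 1 does not apply.

**Lemma 15.** Algorithm 2 terminates after at most $4r$ retrievals.

*Proof.* The set in Rule 1 is a witness. Suppose that a finishing set adds no element of it. If $v$ is unretrieved, Lemma 14 puts $(v,a,b)$ into $\mathrm{DT}(P)$. If $w$ is unretrieved, it puts $(w,a,b)$ into $T_0$. Both contradict $v\ne w$.

All other retrieved sets are witnesses too, so Observation 3 applies. Each step retrieves a new vertex, records a new triangle, splits a block or declares a fan, and so there are finitely many steps. ∎

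### 5.3 Proving that the program is correct

Suppose that no rule applies. The *pieces* are the cores, and the triangles that are recorded or live. Let $\mathcal T$ be the multiset of all triangles in the pieces.

**Lemma 16.** Every directed boundary edge of a piece belongs to exactly one piece, and so does its reverse. Every finite vertex occurs in $\mathcal T$.

*Proof.* Recorded triangles all belong to $\mathrm{DT}(P)$, so no two share a directed edge.

Consider a live directed edge $(a,b)$ with old triangle $(v,a,b)$. If $v$ is unretrieved, this triangle is a piece, and by Rule 1 it is the only one with this edge. If $v$ is retrieved, the triangle is a leaf of exactly one block, which by Rule 4 is a single leaf or a fan. A first or last base lies in a recorded triangle (Rule 3) and in no core. An interior base lies in one core and in no recorded triangle (Rule 2). The same holds for the reverse edge, which is also live.

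Any other boundary edge lies in a recorded triangle, or is one of the two *end spokes* $(w,a_1)$ and $(a_{\ell-1},w)$ of a core. It cannot be both, by Rule 2. The reverse of an end spoke lies in the first or last triangle of its fan. That triangle has only one live edge, which determines the fan, so no two cores share an end spoke. The reverse of a non-live edge of a recorded triangle is present by Rule 7.

A vertex with a live edge thus occurs in $\mathcal T$. Every other finite vertex is retrieved or has only retrieved old neighbours, and occurs by Rule 5. ∎

We glue the pieces along opposite edges, so that each edge of each triangle of $\mathcal T$ has one neighbouring triangle.

**Lemma 17.** In every generic realisation, the finite triangles of $\mathcal T$ are counterclockwise and all edges of $\mathcal T$ are legal.

*Proof.* The first claim holds for recorded triangles because they are certain, and for live triangles by the initial witnesses. For core triangles it holds because the apex avoids set 2 of the forbidden area.

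Two neighbours have different third vertices. Otherwise they are oppositely oriented copies of one triangle, which must then be infinite. One copy is recorded and the other live, and Rule 1 applies.

An edge of a recorded triangle is therefore legal, since that triangle is certain. Edges between live triangles are legal by the initial witnesses. Three cases remain.

- *The edge between core triangles $(w,a,b)$ and $(w,b,c)$ of one fan.* The condition $c\notin K(w,a,b)$ is equivalent to $w\notin K(c,b,a)$, which set 3 guarantees.
- *A base $ab$ between two cores.* Both apexes avoid $G_{ab}$. Both angles opposite $ab$ are thus acute, and the edge is legal.
- *A base $ab$ between a core and a live triangle $(y,b,a)$.* If $y=\infty$, use set 2. If $R_y$ meets $G_{ab}$, use set 4. Otherwise, both opposite angles are again acute. ∎

**Lemma 18.** The family is finished and $\mathcal T=\mathrm{DT}(P)$.

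*Proof.* Draw $\mathcal T$ on $Q$. The finite edges of its infinite triangles form vertex-disjoint cycles. These turn right at every vertex, because the edges to $\infty$ are legal. The finite triangles are counterclockwise, and all their other edges cancel in pairs. So the number of finite triangles covering a generic point equals the total clockwise winding number of the cycles around it. In particular, there is at least one cycle. We show that there is exactly one, and that it is a convex polygon.

If no infinite triangle is live, then all are recorded, and they give the convex hull of $Q$.

Otherwise, by Rules 6 and 1, some triangle $(a^*,b^*,\infty)$ is both live and recorded. Let $u^*$ be the outer normal of its finite edge. Consider a cycle vertex $b$, and the outer normal $u$ of either of its two cycle edges. Whether that edge comes from a live or a recorded triangle,
$$\langle q_b,u\rangle\ \ge\ \langle o_j,u\rangle\qquad\text{for every unretrieved finite } j .$$
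The same then holds for every $u$ in the cone spanned by the two normals. If this cone contains $u^*$, take $j=a^*$. Since $a^*b^*$ is a hull edge of $Q$, we get $b\in\{a^*,b^*\}$. Hence the normal passes through $u^*$ only once over all cycles, and the total turning is $2\pi$.

The finite triangles thus tile a convex polygon. They use all points, no three of which are collinear, so they triangulate $Q$. All edges are legal, so $\mathcal T=\mathrm{DT}(Q)$.

Finally, move the points one at a time, along generic paths within their regions, to any other generic realisation. The Delaunay triangulation can change only by edge flips. The first edge to flip would be illegal just afterwards, contradicting Lemma 17. ∎

### 5.4 Bounding the running time

Let $A$ be the set retrieved at termination. It is finishing and has size at most $4r$.

Call a triangle of $T_0$ or $\mathrm{DT}(P)$ *heavy* if at least two of its vertices are in $A\cup\{\infty\}$. By planarity there are $O(r)$ heavy triangles. Call a triangle *light* if it has a vertex in $A$ and is not heavy. Every leaf of a block is heavy or light.

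By Lemma 14, each light old triangle $(v,a,b)$ with $v\in A$ corresponds to a light triangle $(w,a,b)$ of $\mathrm{DT}(P)$ with $w\in A$, and vice versa. We call these two triangles *partners*.

**Lemma 19.** Let $(v,a,b)$ and $(v,b,c)$ be light triangles in one of the two triangulations, with $v\in A$. Their partners $(w,a,b)$ and $(w',b,c)$ either have $w=w'$, or are both adjacent to heavy triangles.

*Proof.* Draw $T_0$ on the centres and $\mathrm{DT}(P)$ on $Q_A$. By Lemma 14, the two drawings have the same finite edges with both ends outside $A$, in the same positions. Rotating around $b$ from $ba$ through the given triangles, the first such edge that we meet is $bc$.

In the other drawing, let $(w,b,x)$ be the triangle after $(w,a,b)$. If $x$ is finite and outside $A$, then $bx$ is the first such edge, so $x=c$ and $w=w'$. Otherwise $(w,b,x)$ is heavy. The argument for $(w',b,c)$ is symmetric. ∎

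Call a triangle *special* if it is recorded by Rule 5, 6 or 7, or by Rule 3 for a heavy leaf.

**Lemma 20.** There are $O(r)$ special triangles.

*Proof.* Rule 3 records at most one triangle per heavy leaf. Rule 5 records at most one per vertex that is in $A$ or in a heavy old triangle. Rule 6 records at most one each time the head of the list changes, and a retrieval removes at most two list elements.

Suppose that Rule 7 crosses an edge $e$ of a recorded triangle $t$ and records $t'$. The edge $e$ has an endpoint $w\in A$, as it would otherwise be live by Lemma 14. There are $O(r)$ triangles $t'$ that are heavy or adjacent to a heavy triangle, so assume that $t$ and $t'$ are light.

Let $\tau$ and $\tau'$ be their old partners. There are $O(r)$ choices for which $\tau'$ is adjacent to a heavy triangle. By Lemma 19, in all other cases $\tau$ and $\tau'$ are consecutive around a common vertex $v\in A$. We show that this is impossible, using that Rules 1–4 do not apply at this moment.

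The bases of $\tau$ and $\tau'$ are live, and $v$ has already been retrieved. For $v\ne w$ the latter follows from Rule 1. For $v=w$ it holds because $e$ is old but not live.

Since $t'$ is not yet recorded, Rules 3 and 4 show that $\tau'$ is an interior leaf of a fan. Its neighbour $\tau$ belongs to the same fan. Since $t$ is recorded, Rule 2 shows that $\tau$ is the first or last leaf. The reverse of $e$ is then an end spoke of the core, so Rule 7 does not apply to $e$. ∎

**Lemma 21.** Algorithm 2 performs $O(r\log n)$ splits.

*Proof.* Mark all heavy old triangles. Also mark a light old triangle $(v,a,b)$, with partner $(w,a,b)$ and old neighbour $(y,b,a)$, in each of these cases:

(i) the partner is special or adjacent to a heavy triangle;

(ii) $p_w\in G_{ab}$;

(iii) $y\in A$ and $R_y$ meets $G_{ab}$.

*There are $O(r)$ marks.* For (i) this follows from Lemma 20. For (ii) and (iii), let $z=p_w$ or $z=o_y$, respectively, and let $L=|o_ao_b|$. Then $z$ is within distance $L/2+3$ of the midpoint of $o_ao_b$, so
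$$\langle o_a-z,\,o_b-z\rangle\ \le\ 3L+9\ \le\ 3\,(|zo_a|+|zo_b|)+9 .$$
If both distances are at least $15$, the angle at $z$ has cosine at most $0.44$, and so exceeds $60^\circ$. At most five triangles around $z$ have such an angle. By Lemma 14(a), only $O(1)$ centres outside $A$ lie within distance $15$ of $z$, and each is in at most two triangles around $z$. So every vertex of $A$ causes $O(1)$ marks.

*A block $\nu$ with at least three leaves and no marked leaf is never split.* Its leaves are light, so its path is finite and is never retrieved. By Lemma 19 and (i), all partners have the same vertex $w\in A$. When Rule 4 considers $\nu$, the first and last partner have been recorded by Rule 3.

We check that $p_w\notin Z(\nu)$.

- Set 1 is avoided by (ii).
- Sets 2 and 3 are avoided because the partners are certain in $F\odot A$.
- If set 4 is present, then $y\notin A$ by (iii). By Lemma 14, $(y,b,a)$ is a triangle of $\mathrm{DT}(P)$. It is certain in $F\odot A$, so $p_w$ avoids its zone.

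Hence $\nu$ becomes a fan, and its core consists of triangles of $\mathrm{DT}(P)$.

Rule 2 could split this fan only if a core triangle were recorded. That triangle is not special, so Rule 3 would have recorded it when its leaf was first or last in a block. That block is $\nu$ or an ancestor of $\nu$, so the leaf would be first or last in $\nu$. But it is interior.

Every split block thus has a marked leaf, or has two leaves and a parent with a marked leaf. The trees have height $O(\log n)$, and the bound follows. ∎

**Finding the next rule.** Each rule has a queue of candidates, which we check when we remove them. Search trees store the old directed edges, the directed edges of recorded triangles, and the end spokes. Three kinds of event create candidates.

- *A vertex $v$ is retrieved.* We create its root block, update the list, queue $v$ for Rule 5, and queue the recorded edges at $v$ for Rule 7. We must also find the retrieved old neighbours of $v$. For this, we orient $T_0$ in advance with out-degree at most $5$. On retrieval, $v$ inspects its out-neighbours, registers with them, and reads its own register. There are $O(r)$ old edges between retrieved vertices in total. For the two triangles on each such edge, we flag the ancestors of their leaves and queue their vertices for Rule 5.
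- *A triangle is recorded.* We queue it for Rule 1 and its edges for Rule 7, and look its edges up among the end spokes. For each of its edges that is the base of a leaf, we flag the ancestors to which this leaf is interior.
- *A block is created, split, or made a fan.* We queue the resulting blocks, and queue the reversed end spokes of a destroyed core for Rule 7.

The flags and search trees decide the conditions on paths and cores in Rules 2 and 4. A fan that receives a flag, or whose end spoke is hit, is queued for Rule 2. The total cost is $O(\log n)$ per retrieved vertex, recorded triangle and block.

**Theorem 22.** Let $F$ be a family of $n$ unit disks with arbitrary overlap. We can preprocess $F$ in $O(n\log^2 n)$ time and $O(n\log n)$ space, such that for every $P$ we reconstruct $\mathrm{DT}(P)$ deterministically with at most $4\,r(F,P)$ retrievals in $O(r(F,P)\log^5 n)$ time. The output gives the neighbours of a triangle in $O(\log n)$ time, and can be listed in $O(n)$ time. No deterministic algorithm achieves a factor smaller than $4$.

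*Proof.* Correctness and the number of retrievals follow from Lemmas 15 and 18, and optimality from Lemma 8.

There are $O(r\log n)$ blocks by Lemma 21, and Rule 3 records at most two triangles for each. With Lemma 20, we record $O(r\log n)$ triangles in total. Every probe records a new triangle or retrieves one of at most $r$ witnesses. Probes and retrievals cost $O(\log^4 n)$ amortised time each, which gives the time bound.

The output consists of the recorded triangles and the fans; all other triangles are the live ones of $T_0$. To cross an edge, we look up its reverse in the search trees. If the reverse is the base of a leaf, we walk up to its block. Within a core, we step to the adjacent leaf. ∎

## 6 Disks with two different radii

Hopcroft's problem asks whether any of $n$ given points lies on any of $n$ given lines. We take the input to have integer coordinates of absolute value at most $U$. The problem can be solved in $O(n^{4/3})$ time [7]. No smaller exponent is known, and this bound is optimal for a natural class of algorithms [12].

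**Theorem 23.** Suppose that a reconstruction program for the Delaunay triangulation of pairwise disjoint disks with two radii has preprocessing time $T(n)$, and stops within $t(n)$ steps whenever $r\le1$. Then a randomised algorithm solves Hopcroft's problem in $O(T(3n+1)+n\,t(3n+1)+n\log n)$ time.

*Proof.* Let $N=nU$. Scale the points into the disk of radius $1/2$. Write line $i$ as $\langle z,u_i\rangle=h_i$ with $|u_i|=1$; we may assume $|h_i|\le1$. Non-incident pairs have distance at least some $\gamma=N^{-O(1)}$. Perturb the lines so that the $u_i$ are distinct rational unit vectors with $O(\log N)$ bits, while all these distances change by at most $\gamma/10$.

*A degenerate configuration.* Let $C_i$ be the unit circle around $u_i$. It passes through the origin, and its point $2u_i$ lies outside all other circles. Take $\varphi=N^{-O(1)}$ so small that the same holds within arc distance $2\varphi$ of $2u_i$. Choose three random rational points of $C_i$, with $O(\log N)$ bits, very close to the arc distances $-\varphi,0,\varphi$.

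Among these points, the origin and $\infty$, the four points on each $C_i$ are cocircular, and $C_i$ is empty. Any other quadruple contains a random point of some $C_i$ whose three companions span a different circle. That circle meets $C_i$ at most twice. So with high probability no other quadruple is cocircular, and all other in-circle determinants have absolute value at least $N^{-O(1)}$.

*The disks.* Let $\varepsilon=N^{-c}$ for a large constant $c$. Let $R_0$ be the disk of radius $\varepsilon$ around the origin. Translate triple $i$ by $\varepsilon h_iu_i$, and put disks of radius $\delta<\varepsilon$ around its points. These disks are disjoint, and the determinants that were non-zero keep their signs in all realisations.

The depth of a point $\varepsilon z\in R_0$ in the translated circle $i$ is
$$\varepsilon\,(\langle z,u_i\rangle-h_i)+O(\varepsilon^2).$$
Moving the triple within its disks changes this depth by up to $\Lambda_i\delta+N^{O(1)}\varepsilon^2$, and changes of $\Lambda_i\delta-N^{O(1)}\varepsilon^2$ are possible in both directions. Here $\Lambda_i=\Theta(\varphi^{-2})$ is the sum of the three gradient norms in the degenerate configuration. The triples are nearly congruent, so all $\Lambda_i$ lie in some interval $[\Lambda,2\Lambda]$.

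Set $\delta=\varepsilon\gamma/(3\Lambda)$. For large $c$, triple $i$ can be made cocircular with $\varepsilon z$ exactly if the input point $z$ lies on the original line $i$. All these conditions have slack, so a much smaller random perturbation makes the instance generic.

*The reduction.* Preprocess the disks once. For each input point $z$, run the program for $t(3n+1)$ steps with $p_0=\varepsilon z$, and then undo its changes.

If $z$ lies on no line, then $\{0\}$ is finishing by Lemma 6, so the program stops in time. If $z$ lies on line $i$, then every finishing set contains a disk of triple $i$, again by Lemma 6. So if the program does not stop, we report an incidence. If it stops, we test $z$ against the lines of the retrieved disks. ∎

Unless the exponent $4/3$ can be improved, a program for two radii with near-linear preprocessing therefore needs $n^{1/3-o(1)}$ time on some instances with $r\le 1$. This holds for every output format. Planar convex hulls behave differently, since polygons of any sizes admit polylogarithmic time per retrieval [1].

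## A Related work

**Witnesses.** The witness method is due to Bruce et al. [3], and Erlebach et al. [13] state it in general form. Retrieving the regions that reach furthest goes back to Kahan's strategy for finding a maximum [18]. Lemma 7 applies that idea to depth in a range.

**Certain triangles.** Ely and Leclerc [11] study the in-circle test for imprecise points, and Evans and Sember [14] study the parts of a Voronoi diagram shared by all realisations. Lemma 11 is an elementary fact of this kind, and we claim no novelty for it. Our zones play the role that bands play in [1].

**Sublinear reconstruction and repair.** Löffler and Raichel [21] reconstruct planar hulls in time proportional to the number of disks that could matter for some realisation. This number can be much larger than $r$. Cabello, Chan and Giannopoulos [5] repair a predicted triangulation of a known point set. The passage from local tests to a global triangulation in Lemma 18 follows the method used for checking polytopes and subdivisions [9].
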